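# Perfect Solvers Inside ADMM: A Packing Number Decides the Cost of Decomposition Wins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hossain and Fahim observed that more accurate binary subproblem solvers do not improve the outcome of the alternating direction method of multipliers (ADMM) on mixed-binary problems. Their optimality guarantee covers a continuous block whose Hessian is a multiple of the identity. We determine what any decomposition can achieve when the continuous block is a $\mu$-strongly convex, $L$-smooth function accessed through convex solves and the binary solver has unlimited power. For every coupling matrix and target error, the worst-case number of continuous solves equals an explicit packing number, up to factors polynomial in the dimensions and logarithmic in an arbitrarily small slack on the error. There is a sharp threshold at $\Delta=(L-\mu)R^2/2$, where $R$ is the radius of the coupled hypercube. One binary step reaches error $\Delta$, whereas error $\alpha\Delta$ requires $2^{\Omega(n)}$ continuous solves on $n$ bits for every fixed $\alpha<1$, even with identity coupling and no binary cost. On an explicit quadratic instance, exact two-block and three-block ADMM return a worst bitstring at every iteration under every penalty schedule. On the same instance, two-block ADMM with a slightly less accurate solver finds an optimum in $O(n^2\log n)$ iterations with high probability. All results are analytical.

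## I. Introduction

Hybrid methods for mixed-binary optimization give the continuous variables to a convex solver and the binary variables to a solver for quadratic unconstrained binary optimization (QUBO). Gambella and Simonetto [2] proposed ADMM as the link, so that the quantum approximate optimization algorithm (QAOA) can take the binary role.

Hossain and Fahim [1] found experimentally that accuracy on the subproblems does not carry over to the original problem. They also proved that, when the continuous block has identity Hessian, an exact solver reaches the optimum at unit penalty and can stall at larger penalties. Their optimality guarantee extends to scalar Hessians. For other continuous blocks, it remained open whether a better solver, penalty schedule, or outer method would remove the failure.

We answer this question in the worst case. The binary side may perform any computation at no charge, so the lower bounds apply to QAOA at every depth. We count only solves of the continuous block. There are three contributions.

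1. *A packing number gives the cost of decomposition.* Theorem 1 determines the number of continuous solves for every coupling matrix and every error level. No constant factor is lost in the error. This matters because such a factor can change the cost exponentially in the dimension.

2. *One binary step is asymptotically optimal among subexponential methods.* Theorem 2 locates the threshold $\Delta$ with its exact constant. The solvable case of [1] is $\Delta=0$. Below the threshold, the cost is bounded on both sides in terms of optimal error-correcting codes.

3. *Subproblem accuracy can provably hurt.* Theorem 3 proves, on an explicit instance, the reversal that [1] measured. Its negative part holds for all penalty schedules and for the three-block heuristic, which [1] left open.

Section II covers earlier work, Section III sets up the model, and Section IV states the results. Sections V to VII contain the discussion, limitations, and conclusion. The proofs are in the Appendix.

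## II. Related Work

### A. ADMM With a Discrete Block

Themelis and Patrinos [3] interpret the nonsmooth step of ADMM as the minimization of a quadratic model and give tight conditions for convergence to stationary points. Huang et al. [4] analyze penalty-dependent stationary points on discrete sets and report empirical gains from randomization. Restarts serve a similar purpose in [5]. These works do not determine the best achievable error relative to the global optimum. Bernal Neira [6] surveys the guarantees of hybrid decompositions.

### B. Oracle Complexity

The closest predecessor of Theorem 2 is the work of Baes et al. [7]. They minimize smooth strongly convex functions over integer points of polytopes by repeatedly solving quadratic integer problems. They show that their error bound is best possible up to a factor polynomial in the encoding length. In our model on the hypercube, the corresponding factor is $1+o(1)$.

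For nonsmooth mixed-integer convex problems, the information complexity is known up to polynomial factors and contains the factor $2^n$ [8], [9]. Those bounds do not describe how smoothness trades error against cost.

In smooth global optimization, lower bounds from disjoint bumps and upper bounds from coverings agree in order when the dimension is fixed [10], [11]. They differ by a constant in the length scale, and hence by a factor exponential in the dimension. Exact constants are known for continuous smooth convex minimization [12]. We know of no earlier characterization with only polynomial loss for the problem studied here.

### C. Techniques Used

Our cuts come from the standard inequality for smooth convex functions [13], which also underlies the interpolation theory of [14]. Smoothed maxima of affine functions are standard hard instances [15], and the hiding argument of Lemma 1 is classical [10]. Eliminating candidates by random sampling is in the spirit of Clarkson [16] and of centerpoint methods [9]. The new ingredient is the packing condition (5), together with the proof that it governs both the upper and the lower bound.

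## III. Problem Formulation

### A. Mixed-Binary Problems and ADMM

Consider

$$
\min_{x,\ z\in\{0,1\}^n} f(x)+g(z)\quad\text{s.t.}\quad Ax+Bz=b, \tag{1}
$$

with $f$ convex, $g$ real-valued, and $0\ne B\in\mathbb R^{m\times n}$. We center the coupling and eliminate $x$:

$$
u_z=B\big(z-\tfrac12\mathbf 1\big),\qquad
\varphi(u)=\min\big\{f(x):Ax=b-\tfrac12B\mathbf 1-u\big\}.
$$

The reduced objective is $F(z)=g(z)+\varphi(u_z)$. The *error* of a bitstring $z$ is $F(z)-\min F$.

We assume $\varphi\in\mathcal F_{\mu,L}$ with $0<\mu<L$. This means that $\varphi$ is $\mu$-strongly convex on $\mathbb R^m$ and has an $L$-Lipschitz gradient. Every such function arises in (1) with $A=I$, $b=\frac12B\mathbf 1$, and $f(x)=\varphi(-x)$, and all our hard instances have this form. With $\|\cdot\|$ the Euclidean norm, put

$$
R=\max_z\|u_z\|,\qquad \Delta=\tfrac12(L-\mu)R^2 .
$$

In terms of the anchor $a^k=b-\frac12B\mathbf 1-Ax^k$, two-block ADMM with penalties $\rho_k>0$ reads

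$$
\begin{aligned}
z^{k+1}&\in\arg\min_z\ g(z)+\langle\lambda^k,u_z\rangle+\tfrac{\rho_k}2\|u_z-a^k\|^2,\\
a^{k+1}&=\arg\min_a\ \varphi(a)-\langle\lambda^k,a\rangle+\tfrac{\rho_k}2\|u_{z^{k+1}}-a\|^2,\\
\lambda^{k+1}&=\lambda^k+\rho_k(u_{z^{k+1}}-a^{k+1}).
\end{aligned}\tag{2}
$$

The first line is the *binary step*. It is a QUBO whenever $g$ is one.

The three-block heuristic [2] introduces a continuous copy $\zeta$ of $z$, in $\mathbb R^n$ or $[0,1]^n$, and a slack $e$ with weight $\nu\ge0$. It minimizes

$$
g(z)+\varphi\big(B(\zeta-\tfrac12\mathbf 1)\big)+\tfrac\nu2\|e\|^2+\langle\lambda,z-\zeta-e\rangle+\tfrac{\rho_k}2\|z-\zeta-e\|^2 \tag{3}
$$

over $z$, $\zeta$, and $e$ in turn, and then adds $\rho_k(z-\zeta-e)$ to $\lambda$.

### B. Decomposition Methods

A *decomposition method* knows $g$, $B$, $\mu$, and $L$, and learns about $\varphi$ through *continuous solves*. In one solve, it chooses a proper closed convex function $q$. It receives the unique minimizer $u$ of $\varphi+q$, together with $\varphi(u)$ and $\nabla\varphi(u)$. Between solves it may perform unlimited randomized or quantum computation. It finally outputs a bitstring.

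Taking $q$ to be the indicator of a point evaluates $\varphi$ and its gradient there. Taking $q$ quadratic gives the second line of (2). The model therefore includes both ADMM schemes with adaptive penalties and restarts. It also includes Benders decomposition, outer approximation, and branch and bound with node relaxations of the form $\varphi+q$.

### C. Normalization

Define

$$
\chi(u)=\frac{\varphi(u)-\frac\mu2\|u\|^2}{L-\mu},\qquad
\hat g(z)=\frac{g(z)+\frac\mu2\|u_z\|^2}{L-\mu}.
$$

Then $\hat F(z):=F(z)/(L-\mu)=\hat g(z)+\chi(u_z)$. Moreover, $\varphi\in\mathcal F_{\mu,L}$ if and only if $\chi$ is convex with a 1-Lipschitz gradient [14]. For such a function, [13, Theorem 2.1.5] gives

$$
\chi(u')\ge\chi(u)+\langle\nabla\chi(u),u'-u\rangle+\tfrac12\|\nabla\chi(u')-\nabla\chi(u)\|^2\quad\text{for all }u,u'. \tag{4}
$$

## IV. Analytical Results

### A. What a Decomposition Must Pay

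For $t>0$, a *shifted $t$-packing* is a family of pairs $(z_i,y_i)\in\{0,1\}^n\times\mathbb R^m$ such that

$$
\|y_i-y_j\|^2\ \ge\ 4t+2\|y_i-u_{z_i}\|^2+2\|y_j-u_{z_j}\|^2\qquad(i\ne j). \tag{5}
$$

Let $M_B(t)$ be the largest size of such a family.

With $y_i=u_{z_i}$, condition (5) describes an ordinary packing at distance $2\sqrt t$. In general, points may be moved apart at a quadratic price. The triangle inequality forces the bitstrings in a packing to be distinct, so $1\le M_B(t)\le2^n$.

The matching algorithm keeps a set of candidates $(z',p)$. Each is a guess of an optimal bitstring and of the gradient of $\chi$ there. With $w_z=\nabla\chi(u_z)$, define

$$
D_z(z',p)=\hat g(z')-\hat g(z)+\langle w_z,u_{z'}-u_z\rangle+\tfrac12\|p-w_z\|^2 .
$$

If the gradient guess is correct, (4) gives

$$
D_z(z',w_{z'})\le\hat F(z')-\hat F(z). \tag{6}
$$

**Algorithm 1: Random elimination** (parameters $t>0$ and $\eta\in(0,1]$, and a budget of solves)

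1. Evaluate $\nabla\chi(0)$. Let $P$ be an $(\eta R/5)$-net of the ball of radius $R$ about it, with $|P|\le(11/\eta)^m$.
2. Set $\mathcal C\gets\{0,1\}^n\times P$.
3. While $\mathcal C\neq\emptyset$ and budget remains:
   - Draw $(z,p)$ uniformly from $\mathcal C$, and evaluate $F(z)$ and $w_z$ in one solve.
   - Delete from $\mathcal C$ every $(z',p')$ with $D_z(z',p')\ge-t/2$.
4. Return the best evaluated bitstring.

The net exists by the standard volume bound $|P|\le(1+10/\eta)^m$.

**Theorem 1 (The cost of decomposition is a packing number).** *Fix $B$, $0<\mu<L$, and $\varepsilon>0$. Let $t=2\varepsilon/(L-\mu)$ and $M=M_B(t)$.*

*(a) Lower bound. There is a binary cost $g$ with the following property. For every decomposition method that uses at most $K$ continuous solves, there is a $\varphi\in\mathcal F_{\mu,L}$ on which*

$$
\Pr[\text{error}<\varepsilon]\le\frac{(m+1)K+1}{M}.
$$

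*(b) Upper bound. Let $\eta\in(0,1]$ and $\delta\in(0,1)$. For every $g$ and every $\varphi\in\mathcal F_{\mu,L}$, Algorithm 1 with a budget of*

$$
1+\Big\lceil2M\Big(n\ln2+m\ln\frac{11}\eta+\ln\frac1\delta\Big)\Big\rceil
$$

*continuous solves has error less than $\varepsilon+\eta\Delta$ with probability at least $1-\delta$.*

The same number $M$ appears in both parts. Even with $\eta=2^{-n}$, the two bounds differ only by a polynomial in $n$ and $m$.

### B. A Sharp Threshold

Let $h$ be the binary entropy function, in bits. Let $N_{\rm bin}(n,d)$ be the largest size of a binary code of length $n$ and minimum distance at least $d$. Let $N_{\rm sph}(d,c)$ be the largest number of unit vectors in $\mathbb R^d$ with pairwise inner products at most $c$.

**Theorem 2 (One step or exponentially many).** *Let $0<\alpha<1$ and $c=(1-\alpha)/(1+\alpha)$.*

*(a) At the threshold. Start (2) with $a^0=0$, $\lambda^0=\nabla\varphi(0)$, and $\rho_0=L$. If the first binary step is solved to additive accuracy $\xi$, its output has error at most $\Delta+\xi$.*

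*(b) Below the threshold. Let $B=I$ and $g=0$. For every decomposition method that uses at most $K$ continuous solves, there is a $\varphi\in\mathcal F_{\mu,L}$ on which*

$$
\Pr[\text{error}<\alpha\Delta]\ \le\ (K+1)\,2^{-n\left(1-h\left(\frac{\alpha}{1+\alpha}\right)\right)}\ \le\ (K+1)\,e^{-nc^2/2}. \tag{7}
$$

*(c) Codes. For every $B$, $M_B(\alpha R^2)\le N_{\rm sph}(m+1,c)$. For $B=I$, $M_B(\alpha R^2)\ge N_{\rm bin}\big(n,\frac{\alpha n}{1+\alpha}\big)$.*

Part (a) is the standard majorization estimate, and the contribution is that its constant cannot be improved. By (7), a method that achieves error below $\alpha\Delta$ with probability at least $1/2$ on every $\varphi$ must satisfy $c^2\le2\ln(2K+2)/n$. Since $\alpha\ge1-2c$,

$$
\alpha\ \ge\ 1-\sqrt{\frac{8\ln(2K+2)}n}. \tag{8}
$$

Thus $2^{o(n)}$ solves improve on a single binary step by only a vanishing fraction. Halving the guarantee requires $\Omega(2^{0.08n})$ solves.

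Part (c) lets coding bounds be inserted into Theorem 1. For fixed $c\in(0,1)$, the Kabatiansky–Levenshtein bound [17] states that

$$
\limsup_{d\to\infty}\frac{\ln N_{\rm sph}(d,c)}d\le(1+\tau)\ln(1+\tau)-\tau\ln\tau,\qquad \tau=\frac{(1-c^2)^{-1/2}-1}2 .
$$

For $B=I$, the exponential rate of the optimal number of solves therefore lies between $c^2/2$ and $(1+o(1))(c^2/2)\ln(1/c)$ as $\alpha\to1$.

**Remark 1 (General couplings with a QUBO cost).** Let $B$ be arbitrary, and let $r>0$ be such that $\|u_z\|\ge r$ for at least half of all bitstrings. Then there is a QUBO $g$ for which part (b) holds with error level $\alpha(L-\mu)r^2/2$ and probability bound

$$
2(K+1)\exp\big(-2c^2r^2/\|B\|_{\rm op}^2\big).
$$

### C. When Accuracy Hurts

The hard functions above hide information from the method. ADMM can fail even when $\varphi$ is a known quadratic.

Let $n$ be even and $B=2I$, so that $u_z\in\{\pm1\}^n$ and $\Delta=(L-\mu)n/2$. Group the coordinates into pairs, and write $v_i^\pm=(v_{2i-1}\pm v_{2i})/2$ for any vector $v$. For $0<\omega<\mu/(L+\mu)$, set

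$$
\varphi(u)=\sum_{i=1}^{n/2}\big[L(u_i^+)^2+\mu(u_i^-)^2\big],\qquad
g(z)=\omega(L-\mu)\sum_{i=1}^{n/2}(z_{2i-1}-z_{2i})^2 . \tag{9}
$$

The Hessian of $\varphi$ has eigenvalues $\mu$ and $L$, and $g$ is a QUBO.

**Theorem 3 (An exact solver loses to a noisy one).** *Consider instance (9), with all continuous and dual variables initialized at zero.*

*(a) Accurate solvers. Run two-block or three-block ADMM with any positive penalties, possibly chosen adaptively. Suppose every binary step is solved with additive error less than $\omega(L-\mu)$. Then every binary iterate is a global maximizer of $F$ and has error $(1-\omega)\Delta$.*

*(b) A noisy solver. Run (2) with $\rho_k=L$. Solve each binary step exactly, and then flip each bit independently with probability $n^{-2}$. The bitstring of iteration $K=1+\lceil n^2\ln n\rceil$ is a global minimizer of $F$ with probability at least $1-3(1+\ln n)/n$.*

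The solver in (b) is exact on each subproblem with probability at least $1-1/n$. Its success is not explained by random search, since a uniform bitstring is optimal with probability $2^{-n/2}$.

Now let $\omega\to0$ and combine part (a) with Theorem 2(a). From the start $a^0=0$, $\lambda^0=\nabla\varphi(0)$, the worst-case error of the best iterate of exact two-block ADMM, optimized over all schedules, is exactly $\Delta$ for this coupling. In particular, the optimality guarantee of [1, Theorem 1(a)] does not extend to any condition number $L/\mu>1$.

## V. Discussion

### A. What a Better Subproblem Solver Can Buy

In Theorem 2(a), the error has two parts. A better binary solver reduces $\xi$, which is valuable when $g$ is hard and $\Delta$ is small. The remaining part, $\Delta$, reflects missing information about the continuous block. By (8), no binary solver reduces it appreciably in the worst case at a subexponential budget. A benchmark can therefore usefully report $\Delta$ next to the differences in subproblem accuracy between solvers.

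### B. What the Outer Method Can Buy

The lower bound allows arbitrary convex solves. Algorithm 1 uses only evaluations at bitstrings and one at the center. Proximal steps and convex relaxations therefore save at most a polynomial factor in the worst-case number of solves, up to the slack $\eta\Delta$. Algorithm 1 retains the information from all earlier solves, whereas ADMM carries only its current iterates. On instance (9), those iterates never leave a symmetric subspace unless the solver makes an error.

## VI. Limitations

*Scope.* The results are worst-case statements and do not predict success rates on the random families of [1]. Box constraints on $x$, as in two of those families, can take $\varphi$ outside $\mathcal F_{\mu,L}$, and the upper bounds then do not apply. Theorem 3 uses a symmetric instance and a symmetric start.

*Access.* The oracle lower bounds assume classical calls to the continuous solver. They do not cover methods that exploit an explicit formula for $\varphi$ or query it in superposition.

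*Binary cost.* The cost in Theorem 1(a) is quadratic on a known set of bitstrings and large elsewhere, so it is a constrained QUBO. Theorem 2(b), Remark 1, and Theorem 3 use unconstrained QUBOs.

*Computation.* Algorithm 1 is nearly optimal in continuous solves, but maintaining its candidate set can take exponential time. We bound the exponential growth rate of $M_I$ without determining it.

## VII. Conclusion

For a smooth strongly convex continuous block, one packing number determines the worst-case cost of mixed-binary decomposition up to polynomial factors. A single exact binary step attains error $(L-\mu)R^2/2$. With identity coupling, every fixed fractional improvement costs exponentially many continuous solves, whatever the binary solver. Within ADMM, a small loss of subproblem accuracy can change the outcome from a worst bitstring to an optimal one.

## Appendix: Proofs of the Analytical Results

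We use the normalization of Section III-C. Error $\varepsilon$ in $F$ is error $t/2$ in $\hat F$, and $\Delta$ becomes $R^2/2$. Two functions *agree* at a point if their values and gradients coincide there.

**Lemma 1 (Hiding).** *Fix $g$. Let $\chi_0$ and a finite family $(\chi_j)$ be convex with 1-Lipschitz gradients, and let the index $j$ be random. Suppose that:*

- *for each $u$, $\chi_j$ disagrees with $\chi_0$ at $u$ with probability at most $\pi_1$;*
- *for each $z$, the error of $z$ on instance $j$ is below $\varepsilon$ with probability at most $\pi_2$.*

*Then, for every method with at most $K$ solves, there is an instance $j$ on which it achieves error below $\varepsilon$ with probability at most $K\pi_1+\pi_2$.*

*Proof.* The solves have classical inputs and outputs, so measurement outcomes can be simulated with internal randomness. Fix this randomness and run the method on $\chi_0$. This fixes the queries $q_k$, the returned points $u^k$, and the output $z$, independently of $j$.

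Let $\varphi_0$ and $\varphi_j$ be the unnormalized functions. If $\chi_j$ agrees with $\chi_0$ at every $u^k$, then

$$
-\nabla\varphi_j(u^k)=-\nabla\varphi_0(u^k)\in\partial q_k(u^k).
$$

Hence $u^k$ is also the unique minimizer of $\varphi_j+q_k$. By induction, the run on instance $j$ is identical and outputs $z$. A union bound gives success probability at most $K\pi_1+\pi_2$ over $j$. Averaging over the internal randomness, and then choosing a $j$ that is no better than average, completes the proof. ∎

### Proof of Theorem 1(a)

*Idea:* each member of a packing contributes one affine piece. Removing a piece lowers the cost at its bitstring, but one solve can detect the removal of at most $m+1$ pieces.

The claim is trivial for $M=1$, so assume $M\ge2$.

*Step 1 (instances).* Take a shifted $t$-packing of size $M$. Write $u_i=u_{z_i}$ and $r_i^2=t+\|y_i-u_i\|^2$, so that (5) reads $\|y_i-y_j\|^2\ge2(r_i^2+r_j^2)$. Define

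$$
\ell_i(v)=\tfrac12\langle y_i,v\rangle-\tfrac18\|y_i\|^2+\tfrac14r_i^2,\qquad
\chi_0(u)=\min_v\Big\{\max_i\ell_i(v)+\tfrac12\|u-v\|^2\Big\}.
$$

For $j=1,\dots,M$, define $\chi_j$ in the same way with $\ell_j$ omitted. These functions are Moreau envelopes of convex functions. They are therefore convex with 1-Lipschitz gradients, and the gradient at $u$ is $u-v$ for the minimizing $v$.

*Step 2 (values at the packing).* For $i\ne j$, keeping only the piece $\ell_i$ gives

$$
\chi_j(u_i)\ \ge\ \min_v\big\{\ell_i(v)+\tfrac12\|u_i-v\|^2\big\}=\ell_i(u_i)-\tfrac18\|y_i\|^2=\tfrac14\big(\|u_i\|^2+t\big). \tag{10}
$$

The packing condition gives, for $i\neq j$,

$$
\ell_i(y_j/2)=\tfrac18\|y_j\|^2-\tfrac18\|y_i-y_j\|^2+\tfrac14r_i^2\ \le\ \tfrac18\|y_j\|^2-\tfrac14r_j^2 .
$$

Taking $v=y_j/2$ in the definition of $\chi_j(u_j)$ yields

$$
\chi_j(u_j)\ \le\ \tfrac18\|y_j\|^2-\tfrac14r_j^2+\tfrac12\|u_j-y_j/2\|^2=\tfrac14\big(\|u_j\|^2-t\big). \tag{11}
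$$

*Step 3 (binary cost).* Set $\hat g(z_i)=-\frac14(\|u_i\|^2+t)$. On all other bitstrings, let $\hat g$ be a constant so large that $\hat g(z)+\chi_j(u_z)\ge0$ for every $j$.

By (10) and (11), instance $j$ has $\hat F(z_j)\le-t/2$ and $\hat F(z)\ge0$ for all $z\ne z_j$. Only $z_j$ has error below $\varepsilon$. For uniform $j$, we may therefore take $\pi_2=1/M$.

*Step 4 (what one solve detects).* Fix $u$, and let $v$ attain the minimum in $\chi_0(u)$. Optimality means that $u-v$ is a convex combination of the slopes of the pieces active at $v$. By Carathéodory's theorem, a set $J$ of at most $m+1$ active pieces suffices.

If $j\notin J$, removing $\ell_j$ preserves both the maximum at $v$ and this optimality condition. Hence $\chi_j$ agrees with $\chi_0$ at $u$. Lemma 1 applies with $\pi_1=(m+1)/M$. ∎

### Proof of Theorem 1(b)

*Idea:* candidates that do not delete one another form a shifted packing. A random candidate must therefore delete many others.

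*Step 1 (an empty candidate set is a certificate).* Let $z^\star$ be optimal. Since $\|w_{z^\star}-\nabla\chi(0)\|\le R$, some $p\in P$ satisfies $\|p-w_{z^\star}\|\le\eta R/5$.

Suppose the evaluation of $z$ deletes $(z^\star,p)$. Using $\|w_{z^\star}-w_z\|\le2R$ and then (6),

$$
-\frac t2\le D_z(z^\star,p)\le D_z(z^\star,w_{z^\star})+\frac{2\eta R^2}5+\frac{\eta^2R^2}{50}<\hat F(z^\star)-\hat F(z)+\frac{\eta R^2}2 .
$$

Thus $z$ has error less than $\varepsilon+\eta\Delta$. It remains to show that $\mathcal C$ becomes empty.

*Step 2 (mutual survivors form a packing).* Say that $(z,p)$ *deletes* $(z',p')$ if $D_z(z',p')\ge-t/2$. Every candidate deletes itself, because $D_z(z,p)\ge0$.

Suppose that neither of two candidates deletes the other. Abbreviate $u=u_z$ and $w=w_z$, and likewise $u'$ and $w'$. When the two strict inequalities are added, $\hat g$ cancels:

$$
\langle w-w',u-u'\rangle>t+\tfrac12\|p'-w\|^2+\tfrac12\|p-w'\|^2 .
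$$

Expanding the squares shows that

$$
\tfrac12\|p'-w\|^2+\tfrac12\|p-w'\|^2=\tfrac12\|p-w\|^2+\tfrac12\|p'-w'\|^2+\langle w-w',p-p'\rangle .
$$

With $v=u-p$ and $v'=u'-p'$, it follows that

$$
\langle w-w',v-v'\rangle>t+\tfrac12\|p-w\|^2+\tfrac12\|p'-w'\|^2 .
$$

Put $y=w+v$ and $y'=w'+v'$. Then $y-u=w-p$ and $y'-u'=w'-p'$. The inequality $\|X+Y\|^2\ge4\langle X,Y\rangle$ now gives

$$
\|y-y'\|^2>4t+2\|y-u\|^2+2\|y'-u'\|^2 .
$$

The point $y$ depends only on its own candidate. Hence any set of candidates in which none deletes another is a shifted $t$-packing, and has at most $M$ members.

*Step 3 (progress).* Let $N=|\mathcal C|$. Join two distinct candidates by an edge if either deletes the other. By Step 2, this graph has independence number at most $M$.

Turán's theorem [18] states that a graph with $N$ vertices and average degree $\bar d$ has an independent set of size at least $N/(\bar d+1)$. Our graph therefore has at least $N(N/M-1)/2$ edges. Counting self-deletions, the number of ordered pairs in which the first candidate deletes the second is at least

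$$
N+\frac N2\Big(\frac NM-1\Big)\ \ge\ \frac{N^2}{2M}.
$$

A uniform draw thus deletes at least $N/(2M)$ candidates in expectation. After $k$ rounds,

$$
\Pr[\mathcal C\ne\emptyset]\le\mathbb E|\mathcal C|\le2^n(11/\eta)^m e^{-k/(2M)} .
$$

The stated budget makes this at most $\delta$. ∎

### Proof of Theorem 2

*Idea:* part (a) compares $F$ with its quadratic majorant. Part (b) hides a well in a narrow cone, with its center outside the sphere that carries the bitstrings. Part (c) projects a packing radially.

*Step 1 (part (a)).* Up to a constant, the first binary step minimizes

$$
C(z)=g(z)+\varphi(0)+\langle\nabla\varphi(0),u_z\rangle+\tfrac L2\|u_z\|^2 .
$$

Smoothness gives $F\le C$, and strong convexity gives $C\le F+\Delta$. For an optimal $z^\star$, the output satisfies

$$
F(z)\le C(z)\le C(z^\star)+\xi\le F(z^\star)+\Delta+\xi .
$$

In the remaining steps, rescale lengths by $R$ and costs by $R^2$, so that $R=1$.

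*Step 2 (a hidden well).* Let $\kappa=1/(1+c)$, $\varrho=\sqrt{1-c^2}/c$, and

$$
\psi(s)=\begin{cases}
\frac12\kappa(1-\kappa)\varrho^2-\frac12(1-\kappa)s^2,&0\le s\le\kappa\varrho,\\[2pt]
\frac12\kappa(\varrho-s)^2,&\kappa\varrho\le s\le\varrho,\\[2pt]
0,&s\ge\varrho .
\end{cases}
$$

Values and first derivatives match at both junctions. For a unit vector $\theta$, set

$$
\chi_0(u)=\tfrac\kappa2\|u\|^2,\qquad \chi_\theta(u)=\chi_0(u)-\psi(\|u-\theta/c\|).
$$

Write $s=\|u-\theta/c\|$. The Hessian of $\chi_\theta$ is $I$ in the inner ball and $\kappa I$ outside the outer ball. In the shell between them, its radial eigenvalue is $0$ and its tangential eigenvalues are $\kappa\varrho/s\in[\kappa,1]$.

The gradient is continuous, and every line meets the two boundary spheres in finitely many points. Integrating along lines shows that $\chi_\theta$ is convex with a 1-Lipschitz gradient.

*Step 3 (depth and location).* Since $1-c^2\le\sqrt{1-c^2}$, we have $\|\theta-\theta/c\|=(1-c)/c\le\kappa\varrho$. Therefore

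$$
\psi\Big(\frac{1-c}c\Big)=\frac{1-c}{2c(1+c)}-\frac{(1-c)^2}{2c(1+c)}=\frac{1-c}{2(1+c)}=\frac\alpha2 .
$$

The functions $\chi_\theta$ and $\chi_0$ agree outside the open ball $W_\theta=\{u:\|u-\theta/c\|<\varrho\}$. Expanding its defining inequality gives

$$
u\in W_\theta\ \Longrightarrow\ \langle u,\theta\rangle>\tfrac c2\big(1+\|u\|^2\big)\ge c\|u\| . \tag{12}
$$

In particular, $0\notin W_\theta$.

*Step 4 (part (b)).* For $B=I$, the points $u_z$ form the set $\{\pm1/\sqrt n\}^n$. Draw $\theta$ uniformly from it. For a unit vector $v$ and $\tau>0$, Markov's inequality gives

$$
\Pr[\langle v,\theta\rangle>c]\le e^{-n\tau c}\prod_{i=1}^n\cosh(\tau\sqrt n\,v_i)\le e^{-n(\tau c-\ln\cosh\tau)} .
$$

The second inequality is Jensen's inequality for $s\mapsto\ln\cosh\sqrt s$. This function is concave because its derivative $\tanh(\sqrt s)/(2\sqrt s)$ decreases.

The maximum of $\tau c-\ln\cosh\tau$ is attained at $\tanh\tau=c$ and equals $\big(1-h(\frac{1-c}2)\big)\ln2$. It is at least $c^2/2$, since $\ln\cosh\tau\le\tau^2/2$. Also $(1-c)/2=\alpha/(1+\alpha)$. By (12), every fixed point lies in $W_\theta$ with probability at most

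$$
\pi=2^{-n(1-h(\alpha/(1+\alpha)))} .
$$

Because $g=0$ and all $u_z$ have the same norm, $\hat F(z)$ equals a constant minus $\psi(\|u_z-\theta/c\|)$. By Step 3, every $z$ with $u_z\notin W_\theta$ has error at least $\alpha\Delta$. Lemma 1 with $\pi_1=\pi_2=\pi$ proves (7).

*Step 5 (part (c), binary codes).* Let $B=I$, and take a code of minimum distance at least $\alpha n/(1+\alpha)$. Its points satisfy $\|u_i-u_j\|^2\ge4\alpha/(1+\alpha)$. With $y_i=(1+\alpha)u_i$, we have $\|y_i-u_i\|=\alpha$ and

$$
\|y_i-y_j\|^2\ge4\alpha(1+\alpha)=4\alpha+2\alpha^2+2\alpha^2 .
$$

This is (5) with $t=\alpha$.

*Step 6 (part (c), spherical codes).* Let $B$ be arbitrary, and take a shifted $\alpha$-packing with at least two members. Append the coordinate $\sqrt{1-\|u_i\|^2}$ to both $u_i$ and $y_i$. This preserves (5) and makes every $u_i$ a unit vector in $\mathbb R^{m+1}$.

For $i\ne j$, put $s=\|y_i\|$, $s'=\|y_j\|$, and $\gamma=1+\alpha$, so that $c=2/\gamma-1$. Since $\|y_i-u_i\|\ge|s-1|$ and $\|y_j-u_j\|\ge|s'-1|$, condition (5) implies

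$$
2\langle y_i,y_j\rangle\le-s^2-s'^2+4(s+s')-4\gamma .
$$

Rearranging gives

$$
2css'-2\langle y_i,y_j\rangle\ \ge\ \Big(1-\frac1\gamma\Big)(s-s')^2+\frac{(s+s'-2\gamma)^2}\gamma\ \ge\ 0 .
$$

If $s$ or $s'$ were zero, the left side would vanish while the middle expression would be positive. So every $y_i$ is nonzero, and the vectors $y_i/\|y_i\|$ have pairwise inner products at most $c$. ∎

### Proof of Remark 1

*Idea:* scale each well to the length of its bitstring's image.

We return to unscaled lengths and keep $\chi_0(u)=\frac\kappa2\|u\|^2$. Take the QUBO

$$
g(z)=-\tfrac12\big(\mu+\kappa(L-\mu)\big)\|u_z\|^2,
$$

for which $\hat g(z)+\chi_0(u_z)=0$. Draw $z$ uniformly among the bitstrings with $\|u_z\|\ge r$. Put $\theta=u_z$ and

$$
\chi_\theta(u)=\chi_0(u)-\|\theta\|^2\,\psi\big(\|u-\theta/c\|/\|\theta\|\big).
$$

The Hessian bounds of Step 2 are unchanged. By Step 3, the depth at $\theta$ is at least $\alpha r^2/2$, and every point $u$ in the well satisfies $\langle u,\theta\rangle>cr\|u\|$.

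For a unit vector $v$ and an unconditioned uniform $z$, Hoeffding's inequality gives

$$
\Pr[\langle v,u_z\rangle>cr]\le\exp\big(-2c^2r^2/\|B\|_{\rm op}^2\big).
$$

Conditioning on $\|u_z\|\ge r$ at most doubles this probability. Lemma 1 now applies as in Step 4. ∎

### Proof of Theorem 3

*Idea:* accurate steps preserve the symmetry within each pair. One bit flip breaks it, and the anchor then retains the change.

*Step 1 (landscape).* Call a vector *symmetric* if its two entries agree in every pair. A pair of equal bits contributes $L$ to $F$, and a pair of unequal bits contributes $\mu+\omega(L-\mu)$. Hence the symmetric bitstrings are the maximizers of $F$, with error $(1-\omega)\Delta$. The minimizers are the bitstrings in which every pair is unequal.

*Step 2 (part (a)).* Suppose all continuous and dual iterates are symmetric, as they are initially. Write $s=u_z\in\{\pm1\}^n$. In both (2) and (3), the quadratic penalty is affine on the hypercube. Up to a constant, the binary step therefore minimizes $g(z)+\langle d,s\rangle$ for a symmetric vector $d$.

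This objective separates over pairs. In pair $i$, the two equal states cost $\pm2d_i^+$, and each unequal state costs $\omega(L-\mu)$. A bitstring with an unequal pair thus exceeds the minimum by at least $\omega(L-\mu)$, so the solver returns a symmetric bitstring.

Each continuous update that follows has a strongly convex objective. The objective and the feasible set are invariant under swapping the entries of any pair, so the unique minimizer is symmetric. The dual update also preserves symmetry. Induction proves (a) for every sequence of positive penalties.

*Step 3 (dynamics at penalty $L$).* The optimality condition of the second line of (2) gives $\lambda^{k+1}=\nabla\varphi(a^{k+1})$, and $\lambda^0=\nabla\varphi(a^0)$ holds at the zero start. With $\rho_k=L$, pair $i$ contributes

$$
(L-\mu)\big[\omega(s_i^-)^2-2a_i^-s_i^-\big],\qquad s_i^-\in\{-1,0,1\},
$$

to the binary step, up to a constant. An exact solver therefore returns $s_i^-=0$ when $a_i^-=0$. It returns $s_i^-=\operatorname{sign}a_i^-$ when $|a_i^-|>\omega/2$.

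With $\beta=\mu/(L+\mu)<1/2$ and $s$ the output after noise, the anchor update is

$$
a_i^-\gets\beta a_i^-+(1-\beta)s_i^- . \tag{13}
$$

*Step 4 (a likely event).* Let $E$ be the event that all of the following hold:

- every pair receives a flip in the first $K-1$ iterations;
- no pair receives two flips in the same iteration or in consecutive iterations;
- iteration $K$ has no flip.

For one pair, there are at most $5K$ ways to place two flips in the same or consecutive iterations. A union bound gives

$$
\Pr[E^c]\le\frac n2(1-n^{-2})^{2(K-1)}+\frac n2\cdot\frac{5K}{n^4}+\frac1n\le\frac1{2n}+\frac{5\ln n}{2n}+\frac5{n^3}+\frac1n\le\frac{3(1+\ln n)}n .
$$

*Step 5 (part (b)).* Assume $E$ and fix a pair $i$. Before its first flip, $a_i^-=0$. That flip gives $|s_i^-|=1$, so $|a_i^-|=1-\beta$ by (13).

We claim that from then on $|a_i^-|\ge\beta(1-\beta)$, which exceeds $\omega/2$. There are two cases in the induction.

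- An iteration without a flip in this pair returns $s_i^-=\operatorname{sign}a_i^-$, and so ends with $|a_i^-|\ge1-\beta$.
- A later iteration with a flip follows one without, so it starts with $|a_i^-|\ge1-\beta$. Its single flip turns an unequal pair into an equal one. By (13), it ends with $|a_i^-|\ge\beta(1-\beta)$.

Every pair therefore enters iteration $K$ with $|a_i^-|>\omega/2$. That iteration has no flip, so all pairs of its output are unequal. By Step 1, the output is optimal. ∎
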